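# Smaller $k$-regular maps from sign alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every odd $k\ge3$ and every $m$ we construct a $k$-regular map $\mathbb R^m\to\mathbb R^{(m+1)(k-2)+1}$. This lowers the general bound of Buczyński, Januszkiewicz, Jelisiejew and Michałek by $m$. The new coefficient of $m$ is optimal when $k-1$ is a power of two. The same construction settles the remaining parity case of the Borsuk–Boltyanskii problem. For $k=5$ we reach dimension $3m+2$, which is optimal when $m$ is a power of two. Over both $\mathbb R$ and $\mathbb C$, we also extend the bound $m(k-1)+1$ from $k\le11$ to $k\le13$.

## 1. Introduction

Let $\mathbb F=\mathbb R$ or $\mathbb C$. A continuous map $X\to\mathbb F^N$ is *$k$-regular* if any $k$ or fewer distinct points have linearly independent images. Let $N_{\mathbb F}(m,k)$ be the least $N$ for which a $k$-regular map $\mathbb F^m\to\mathbb F^N$ exists.

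### Previous results

Buczyński, Januszkiewicz, Jelisiejew and Michałek [BJJM] proved
$$N_{\mathbb F}(m,k)\le(m+1)(k-1)\tag{1}$$
for all $m\ge1$ and $k\ge2$. For $m\le2$ or $k\le9$ they proved
$$N_{\mathbb F}(m,k)\le m(k-1)+1.\tag{2}$$
Taking real and imaginary parts of their map on $\mathbb C^2$ gives (2) for $\mathbb R^4$ as well.

Jelisiejew and Keneshlou [JK] extended (2) to $k\le11$. They showed that the underlying Hilbert scheme estimate fails for $k\ge14$ and large $m$, and they left $k=12,13$ open. Apart from the classical equality $N_{\mathbb R}(m,3)=m+2$, these are the best upper bounds I know of. In all of them the coefficient of $m$ is $k-1$.

We compare with two lower bounds.

* Chisholm [Ch]: if $m$ is a power of two, then $N_{\mathbb R}(m,k)\ge m(k-\alpha(k))+\alpha(k)$, where $\alpha(k)$ is the number of ones in the binary expansion of $k$.
* Blagojević, Cohen, Lück and Ziegler [BCLZ]: if $k$ is an odd prime, then $N_{\mathbb C}(m,k)\ge m(k-1)+1$.

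The Borsuk–Boltyanskii problem asks for the least $N=U(m,k)$ such that every compact metric space of dimension at most $m$ has a $k$-regular map to $\mathbb R^N$. Boltyanskii [Bol] proved $U(m,k)\le(m+1)k$. Bogatyi [Bog] solved the problem for an even number $k$ of points and gave a lower bound for an odd number. These authors use affine independence, and their index $k$ is our $k-1$.

### New results

**Theorem A.** For every $m\ge1$ and every odd $k\ge3$,
$$N_{\mathbb R}(m,k)\le(m+1)(k-2)+1.$$

This improves (1) by $m$. It is also smaller than $m(k-1)+1$ whenever $m\ge k-1$. If $m$ and $k-1$ are powers of two, then together with Chisholm's bound it gives
$$m(k-2)+2\le N_{\mathbb R}(m,k)\le m(k-2)+k-1,$$
so the remaining gap does not depend on $m$.

**Theorem B.** For every $m\ge1$ and every odd $k\ge3$,
$$U(m,k)=(m+1)(k-1)+1.$$
The answer is the same for finite polyhedra. For affine independence it is one less.

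**Theorem C.** For every $m\ge1$ we have $N_{\mathbb R}(m,5)\le3m+2$. Equality holds if $m$ is a power of two. In particular, $N_{\mathbb R}(2,5)=8$.

**Theorem D.** Inequality (2) holds over both fields for all $m$ and all $k\le13$. In particular, $N_{\mathbb C}(m,13)=12m+1$.

Here are some sample values. A star marks a bound valid when $m$ is a power of two.

| | previous bound for all $m$ | new bound | lower bound |
|---|---|---|---|
| $N_{\mathbb R}(m,5)$ | $4m+1$ | $3m+2$ | $3m+2$ (\*) |
| $N_{\mathbb R}(m,9)$ | $8m+1$ | $7m+8$ | $7m+2$ (\*) |
| $N_{\mathbb R}(m,17)$ | $16m+16$ | $15m+16$ | $15m+2$ (\*) |
| $N_{\mathbb C}(m,13)$ | $12m+12$ | $12m+1$ | $12m+1$ |

Theorem A also implies the real case of (1) for even $k$. Take a $(k+1)$-regular map, divide the target by the line through the image of one point, and restrict to a ball missing that point.

I do not improve (1) for even $k\ge14$ over $\mathbb R$, or for $k\ge14$ over $\mathbb C$. The lower bounds above show that the coefficient $k-1$ cannot be reduced over $\mathbb R$ when $k$ is a power of two, or over $\mathbb C$ when $k$ is an odd prime.

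The maps in [BJJM] are projections of Veronese varieties. For Theorem A we instead take a linear section of the positive part of a join of $m+1$ moment curves. For odd $k$, a sign argument lets us replace the $m+1$ top moments by their sum. Such sums of functions of one variable are in the spirit of Kolmogorov's superposition theorem. The idea of gaining dimensions by shrinking the domain comes from [BJJM].

## 2. The model map

In Sections 2–4, $k\ge3$ is odd and $n=m+1$. We use the standard dimension theory of semialgebraic sets [BCR]: images do not increase dimension, dimension can be computed fibrewise, and $\dim(\overline D\setminus D)<\dim D$ for nonempty $D$.

Let $\widehat\Omega=((0,\infty)\times\mathbb R)^n$, with points $\omega=(g_i,t_i)_{i=1}^n$. Define $\Phi:\widehat\Omega\to E=\mathbb R^{n(k-1)+1}$ by
$$\Phi(\omega)=\Big(\big(g_it_i^{\,j}\big)_{1\le i\le n,\ 0\le j\le k-2},\ \ \sum_{i=1}^n g_it_i^{\,k-1}\Big).$$
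Write $\delta_t$ for the unit point mass at $t\in\mathbb R$.

**Lemma 1.** Let $r\le k$, and let $\omega_a=(g_{ai},t_{ai})_i\in\widehat\Omega$ for $1\le a\le r$. If $\sum_a c_a\Phi(\omega_a)=0$, then each of the signed measures
$$\mu_i=\sum_a c_ag_{ai}\,\delta_{t_{ai}}\qquad(1\le i\le n)$$
is zero.

*Proof.* After an overall change of sign, at most $(k-1)/2$ of the $c_a$ are negative. Every $\mu_i$ annihilates the polynomials of degree at most $k-2$. The numbers $d_i=\mu_i(t^{k-1})$ satisfy $\sum_i d_i=0$.

Suppose $\mu_i\ne0$. By the Vandermonde determinant, $\mu_i$ has at least $k$ atoms. So $r=k$, the points $t_{1i},\dots,t_{ki}$ are distinct, and all $c_a$ are nonzero. Applying $\mu_i$ to the monic polynomial $\prod_{b\ne a}(t-t_{bi})$ gives
$$d_i=c_a\,g_{ai}\prod_{b\ne a}(t_{ai}-t_{bi})\qquad(1\le a\le k).$$
The product is positive at the largest node and alternates in sign along the nodes. Hence it is positive for exactly $(k+1)/2$ indices $a$. Since $g_{ai}>0$, these $c_a$ all have the sign of $d_i$. They cannot all be negative, so $d_i>0$.

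Thus each $d_i$ is nonnegative, and it is positive unless $\mu_i=0$. Their sum is zero, so every $\mu_i$ vanishes. ∎

Let $\Omega=\{g_1=1\}\subset\widehat\Omega$. It is an open convex subset of an affine space of dimension $2n-1$.

For $2\le r\le k$, let $C_r\subset\Omega^r$ be the semialgebraic set of tuples whose images under $\Phi$ are minimally linearly dependent. Such images span a space of dimension $r-1$. Since $\Phi$ never vanishes, every tuple of at most $k$ points with dependent images has a subtuple in some $C_r$.

**Lemma 2.** $\dim C_r\le nr-1$. Equivalently, $C_r$ has codimension at least $mr+1$ in $\Omega^r$.

*Proof.* For $\varepsilon\in\{\pm1\}^r$, let $Z_\varepsilon\subset\widehat\Omega^r$ be the set of tuples with
$$\sum_a\varepsilon_ag_{ai}\delta_{t_{ai}}=0\quad\text{for all }i.$$
Fix $i$, and partition $\{1,\dots,r\}$ according to equality of the $t_{ai}$. If there are $b$ blocks, the $t_{ai}$ have $b$ parameters. The $g_{ai}$ satisfy one linear equation per block, so they have at most $r-b$ parameters. There are finitely many partitions, so $\dim Z_\varepsilon\le nr$.

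The set $Z_\varepsilon$ is invariant under multiplying all $g_{ai}$ by a common positive number. Therefore its slice $g_{11}=1$ has dimension at most $nr-1$.

Take a tuple in $C_r$ and a nontrivial relation $\sum c_a\Phi(\omega_a)=0$. All $c_a$ are nonzero, and we may assume $|c_1|=1$. Replace $g_{ai}$ by $|c_a|g_{ai}$. By Lemma 1, the result lies in the slice of $Z_{\operatorname{sign}c}$. Rescaling each member back into $\Omega$ recovers the original tuple. So $C_r$ is contained in a semialgebraic image of finitely many such slices. ∎

## 3. Proof of Theorem A

Let $\mathcal L=\operatorname{Hom}(E,\mathbb R^n)$. For $L\in\mathcal L$ put
$$X_L=\{\omega\in\Omega: L\Phi(\omega)=0\}.$$

**Step 1: the section contains an $m$-manifold.** Since $k\ge3$, there is a surjective $L_0\in\mathcal L$ with
$$L_0\Phi=(g_1t_1,\ g_2-g_1,\dots,g_n-g_1).$$
On $\Omega$ this is the submersion $(t_1,g_2-1,\dots,g_n-1)$, and it takes the value $0$. Every $L$ near $L_0$ is surjective. By the implicit function theorem, $X_L$ then contains a submanifold $M_L$ of dimension $2n-1-n=m$.

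**Step 2: a general section has few dependent tuples.** For $2\le r\le k$ consider
$$I_r=\{(L,\omega_1,\dots,\omega_r)\in\mathcal L\times C_r:\ \omega_a\in X_L\text{ for all }a\}.$$
The fibre over a point of $C_r$ consists of the maps $L$ vanishing on a given $(r-1)$-dimensional subspace of $E$. It has codimension $n(r-1)$ in $\mathcal L$. By Lemma 2,
$$\dim I_r\le(nr-1)+\dim\mathcal L-n(r-1)=\dim\mathcal L+m.$$
Hence, for $L$ outside a semialgebraic set of positive codimension,
$$\dim(C_r\cap X_L^r)\le m\qquad(2\le r\le k).$$
Fix such an $L$ near $L_0$.

**Step 3: some open piece has no dependent tuples.** Let $D_r\subset C_r\cap X_L^r$ consist of the tuples of pairwise distinct points, and put
$$B_r=\{\omega\in\Omega:(\omega,\dots,\omega)\in\overline{D_r}\}.$$
The diagonal embeds $B_r$ in $\overline{D_r}\setminus D_r$, so $\dim B_r<m$. We can therefore choose $\omega\in M_L$ outside $B_2\cup\dots\cup B_k$.

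A sufficiently small neighbourhood $W\cong\mathbb R^m$ of $\omega$ in $M_L$ satisfies $W^r\cap D_r=\emptyset$ for $2\le r\le k$. Thus $\Phi|_W$ is $k$-regular. Its values lie in $\ker L$, which has dimension
$$n(k-1)+1-n=(m+1)(k-2)+1.\qquad∎$$

## 4. Proof of Theorem B

**Upper bound.** We combine Lemma 2 with the usual Baire category argument of dimension theory.

Let $X$ be a compact metric space of dimension at most $m$, and let $K\subset\Omega$ be a closed cube of full dimension. For $\eta>0$, let $G_\eta\subset C(X,K)$ consist of the maps $h$ such that $\Phi\circ h$ sends any $k$ or fewer points with mutual distances at least $\eta$ to independent vectors. By compactness, $G_\eta$ is open.

To prove that it is dense, take $h\in C(X,K)$. Choose a finite open cover $(U_v)$ of multiplicity at most $m+1$ and mesh less than $\eta$, such that $h$ varies little on each member. Let $(\rho_v)$ be a subordinate partition of unity. Then
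$$h'=\sum_v\rho_v\,\omega_v$$
is close to $h$ whenever each $\omega_v\in K$ is close to $h(U_v)$.

Points with mutual distances at least $\eta$ involve pairwise disjoint sets of indices $v$, each of size at most $m+1$. Fix $r$ such sets. The convex coefficients on them have at most $mr$ parameters. For fixed coefficients, the map from $(\omega_v)$ to the $r$ convex combinations is an affine submersion. So the preimage of $C_r$ has codimension at least $mr+1$, by Lemma 2. After we vary the coefficients, the bad choices of $(\omega_v)$ still lie in a semialgebraic set of positive codimension. A general choice therefore gives $h'\in G_\eta$.

By Baire's theorem there is $h\in\bigcap_{l\ge1}G_{1/l}$. Then $\Phi\circ h:X\to\mathbb R^{(m+1)(k-1)+1}$ is $k$-regular.

**Lower bound.** This is the standard van Kampen–Flores argument, included for completeness. Write $k=2j+1$. Let $T\subset(\mathbb R^3)^{m+1}$ consist of the nonnegative vectors with coordinate sum $1$ and at most one nonzero entry in each triple. It is an $m$-dimensional polyhedron.

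Let $X$ be the disjoint union of $j$ copies of $T$ and a point $p$, and let $f:X\to\mathbb R^N$ be $k$-regular. Extend $f$ from the $l$-th copy of $T$ to a positively homogeneous map $f_l$ on the cone over $T$.

Let $Y\subset\mathbb R^3$ be the set of vectors with median coordinate $0$. The projection $Y\to\mathbb R^3/\mathbb R(1,1,1)$ is an odd homeomorphism. For $z\in Y^{m+1}$, the positive and negative parts $z^\pm$ lie in the cone over $T$ and have disjoint supports. The map
$$(z_1,\dots,z_j,\tau)\longmapsto\tau f(p)+\sum_{l=1}^j\big(f_l(z_l^+)-f_l(z_l^-)\big)$$
is continuous and odd on $Y^{j(m+1)}\times\mathbb R\cong\mathbb R^{2j(m+1)+1}$. By $k$-regularity it vanishes only at the origin. The Borsuk–Ulam theorem gives $N\ge2j(m+1)+1$.

For the affine statement, delete the constant coordinate $g_1=1$ in the upper bound, and append a constant coordinate in the lower bound. ∎

## 5. Proof of Theorem C

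We use polynomial multiplication, the classical example of a nonsingular bilinear map, and a version of the limit argument of [BJJM] that keeps track of signs.

Let $R=\mathbb R[y_0,\dots,y_m]$ and $\mathfrak n=(y_0,\dots,y_m)$. Put $y(u)=\sum_i y_iu^i$ and write $y(u)^2=\sum_{j=0}^{2m}q_ju^j$. Define the quadratic forms
$$Q=\int_0^1y(u)^2\,du-y_0^2=\sum_{j=1}^{2m}\frac{q_j}{j+1},\qquad \Lambda=\int_0^1y'(u)^2\,du.$$
The hypersurface $X=\{y_0=Q\}\subset\mathbb R^{m+1}$ is a smooth $m$-manifold near $0$. We show that, for a suitable constant $T$, the map
$$f_T=(1,\ y_1,\dots,y_m,\ q_1,\dots,q_{2m},\ \Lambda+Ty_0^2)$$
is $5$-regular on a neighbourhood of $0$ in $X$. It has $3m+2$ coordinates.

Call a nonzero linear functional $\mu$ on $R$ *admissible* if:

1. it vanishes on $\mathfrak n^5$ and on the ideal $(y_0-Q)$;
2. it vanishes on $1,y_1,\dots,y_m,q_1,\dots,q_{2m}$, and hence also on $y_0$;
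3. the form $B(g,h)=\mu(gh)$ has rank at most $5$ and negative index at most $2$.

**Lemma 3.** If $\mu$ is admissible, then $\mu(y_0^2)\ge0$. If moreover $\mu(y_0^2)=0$, then $\mu(\Lambda)>0$.

*Proof.* The radical of $B$ is an ideal, and $B$ is nondegenerate on the local algebra $A=R/\operatorname{rad}B$. By condition 3, every negative semidefinite subspace of $A$ has dimension at most $2$.

Suppose $\mu(y_0^2)=\mu(Q^2)<0$. Fourth powers span the quartic forms, so some linear form $t$ has $\mu(t^4)\ne0$. Pairing successively with $Q$, $t$ and $1$ shows that $Q,t^3,t^4$ are independent in $A$. They span a negative semidefinite subspace, because $\mu(\mathfrak n^5)=0$. This is a contradiction.

Now suppose $\mu(y_0^2)=0$, so that $\mu(y(u)^2)=0$ for all $u$. Let $V\subset A$ be the span of $y_0,\dots,y_m$. The vector $1$ is isotropic and orthogonal to $V$.

We claim that $B|_V\ne0$. Otherwise $\mathbb R1\oplus V$ is totally isotropic, so $\dim V\le1$. Write $y_i=v_it$ in $A$, with $t\in V$ and $v\in\mathbb R^{m+1}\setminus\{0\}$. Since $\mu\ne0$ vanishes on $1,t,t^2$, we have $t^3\ne0$. As $t$ is nilpotent, $t$ and $t^2$ are independent. The relation $v_0t=Q(v)t^2$ now gives $v_0=Q(v)=0$. Thus $\int_0^1(\sum_i v_iu^i)^2du=0$, which is impossible. This proves the claim.

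The space $1^\perp/\mathbb R1$ is nondegenerate and has negative index at most $1$. Let $z(u)$ be the class of $y(u)$ in it. By the claim, $z$ is a nonzero polynomial curve. It satisfies $B(z,z)=0$, and hence $B(z,z')=0$.

Wherever $z(u)\ne0$, the space $z(u)^\perp/\mathbb Rz(u)$ is positive definite. So at these points $B(z',z')\ge0$, with equality only if $z'\in\mathbb Rz$. It follows that
$$\mu(\Lambda)=\int_0^1B(z',z')\,du\ge0.$$
If equality held, $z$ would have constant direction on an interval, and hence everywhere. The image of $V$ would then be an isotropic line, contrary to the claim. ∎

The admissible functionals of norm one form a compact subset of $(R/\mathfrak n^5)^*$. By Lemma 3, its open subsets $\{\mu(\Lambda+Ty_0^2)>0\}$ increase with $T$ and cover it. So we can fix $T$ with
$$\mu(\Lambda+Ty_0^2)>0\quad\text{for every admissible }\mu.\tag{3}$$

Suppose $f_T$ is not $5$-regular on any neighbourhood of $0$ in $X$. Then there are nonzero signed measures $\mu_l$ on $X$ that annihilate the coordinates of $f_T$, have at most five atoms, and have supports tending to $0$. After a change of sign, each has at most two negative atoms.

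Polynomials of degree at most $4$ interpolate at any five points. We may therefore normalise the restrictions of the $\mu_l$ to these polynomials to have norm one, and assume that the restrictions converge.

Consider a monomial $y_{i_1}\cdots y_{i_d}$ with $d\ge5$. For each atom of $\mu_l$, say the $a$-th, subtract from the $a$-th factor its value at that atom. The resulting polynomial is annihilated by $\mu_l$. It differs from the monomial by terms of lower degree whose coefficients tend to zero. Induction on $d$ gives $\mu_l(y_{i_1}\cdots y_{i_d})\to0$.

Thus $\mu_l$ converges pointwise on $R$ to a nonzero functional $\mu$. Upper bounds on rank and negative index pass to limits, so $\mu$ is admissible. But $\mu(\Lambda+Ty_0^2)=0$, contradicting (3).

Hence $N_{\mathbb R}(m,5)\le3m+2$. Chisholm's bound gives equality when $m$ is a power of two. ∎

## 6. Proof of Theorem D

Let $\mathcal G_k(m)$ be the locus in the Hilbert scheme of $\mathbb A^m_{\mathbb C}$ consisting of Gorenstein subschemes of length $k$ supported at the origin. By [BJJM, Theorem 1.13], for both fields,
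$$N_{\mathbb F}(m,k)\le\max_{2\le i\le k}\big(\dim\mathcal G_i(m)+i\big).$$
Theorem D therefore follows from the next proposition and the lower bound of [BCLZ]. The proposition also settles the two Gorenstein cases left open in [JK].

**Proposition 4.** If $k\le13$, then $\dim\mathcal G_k(m)\le(m-1)(k-1)$ for all $m$.

### 6.1. Standard tools

We argue by induction on $k$. By [BJJM, Proposition A.4], enlarging the ambient space from $\mathbb A^e$ to $\mathbb A^m$ increases the dimension of a constructible family closed under isomorphism by $(k-1)(m-e)$. So it suffices to treat algebras of embedding dimension exactly $m$. For $m\le2$, the whole punctual Hilbert scheme has dimension $(m-1)(k-1)$ by Briançon [Br]. Assume $m\ge3$.

Let $S=\mathbb C[\partial_1,\dots,\partial_m]$ act on polynomials in $m$ variables by differentiation. By Macaulay duality, our algebras are $A=S/\operatorname{Ann}F$, where $F=F_s+\dots+F_0$ is the decomposition into homogeneous parts and $F_s\ne0$. The polynomials with a given annihilator form a set of dimension $k$. Hence a family satisfies the required bound if its polynomials $F$ depend on at most
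$$m(k-1)+1\tag{4}$$
parameters.

Let $\mathfrak m$ be the maximal ideal of $A$, and put $H(j)=\dim\mathfrak m^j/\mathfrak m^{j+1}$. Let $C(i)_j$ be the image of $\mathfrak m^j\cap(0:\mathfrak m^{s+1-i-j})$ in $\mathfrak m^j/\mathfrak m^{j+1}$, and put $\Delta_i(j)=\dim C(i)_j/C(i+1)_j$. Iarrobino's symmetric decomposition [Ia, Chapter 1] states that
$$H=\sum_{i=0}^{s-2}\Delta_i,\qquad\Delta_i(j)=\Delta_i(s-i-j),\qquad\Delta_i(0)=0\ \text{ for }i>0.$$
Each partial sum $\Delta_0+\dots+\Delta_i$ is the Hilbert function $h$ of a standard graded algebra. So it obeys the following case of Macaulay's growth theorem:
$$h(j)\le j\ \Longrightarrow\ h(j+1)\le h(j).\tag{5}$$

Put $J=\operatorname{Ann}F_s$. An operator $\sigma$ represents an element of $(0:\mathfrak m^d)$ exactly when $\deg\sigma F<d$. It follows from the definitions that $\Delta_0$ is the Hilbert function of $S/J$, and that
$$\Delta_1(j)=\dim\frac{J_jF_{s-1}+S_{j+1}F_s}{S_{j+1}F_s}.\tag{6}$$

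### 6.2. Splitting off a point

The following deformation is a form of the ray families of Casnati, Jelisiejew and Notari [CJN].

**Lemma 5.** Suppose that, for some $\beta\in\mathfrak m$, $c\ge1$ and $e\ge2c$, the ideal $\beta^cA$ has basis $\beta^c,\dots,\beta^e$. Then $A$ is a flat limit of algebras $A'\times\mathbb C$ with $A'$ local.

*Proof.* Put $\mathfrak a=(0:\beta^c)$ and $\nu=e-c+1$. Then $A/\mathfrak a\cong\mathbb C[t]/(t^\nu)$, with $\beta$ corresponding to $t$. In particular $q=\beta^\nu$ lies in $\mathfrak a$.

Form the algebra $\widetilde A=\mathbb C[t]\oplus\mathfrak a$, where $t$ acts on $\mathfrak a$ as $\beta$. Since $\nu-1\ge c$, the element
$$p_\lambda=t^\nu-\lambda t^{\nu-1}-q$$
annihilates $\mathfrak a$. Hence $A_\lambda=\widetilde A/(p_\lambda)$ is a free family over $\mathbb C[\lambda]$, with basis $1,\dots,t^{\nu-1}$ together with a basis of $\mathfrak a$. We have $A_0\cong A$. For $\lambda\ne0$ the spectrum has the two points $t=0$ and $t=\lambda$, and the second is reduced. ∎

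The algebras covered by Lemma 5 satisfy the bound of Proposition 4. Indeed, let $Y$ be the constructible locus of disjoint unions in $\mathbb A^m$ of a reduced point and a local Gorenstein scheme of length $k-1$. By induction,
$$\dim Y\le(m-1)(k-2)+2m.$$
Generators lift along the deformation, and being Gorenstein is an open condition. So all translates of the schemes in question lie in $\overline Y\setminus Y$. Those supported at the origin therefore form a set of dimension at most $\dim Y-1-m\le(m-1)(k-1)$.

Lemma 5 applies in two situations.

* Suppose $H(c+1)\le1$ for $c=\lfloor s/2\rfloor$. Choose $\beta\in\mathfrak m$ with $\beta^s\ne0$. By (5), $\mathfrak m^{c+1}$ has basis $\beta^{c+1},\dots,\beta^s$, so we may take $e=s$. This includes the case $s=2$.
* Suppose $s\ge3$ and $\Delta_{s-2}\ne0$. Then $(0:\mathfrak m^2)\not\subset\mathfrak m^2$. By Gorenstein duality, the annihilator of $(0:\mathfrak m^2)$ is $\mathfrak m^2$. So multiplication on $(0:\mathfrak m^2)$ is nonzero, and some $\beta\in(0:\mathfrak m^2)$ has $\beta^2\ne0$. Take $c=1$ and $e=2$.

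We may now assume
$$s\ge3,\qquad\Delta_{s-2}=0,\qquad H(j)\ge2\ \text{ for }1\le j\le\lfloor s/2\rfloor+1.\tag{7}$$
These conditions give $k\ge s+\lfloor s/2\rfloor+m$, so $s\le7$.

### 6.3. The remaining algebras

**Lemma 6.** Let $m=3$, and fix a subspace $V\subset S_2$ and an integer $r\ge1$. The quartics $G$ for which the form $(\sigma,\tau)\mapsto\sigma\tau G$ on $V$ has an $r$-dimensional kernel depend on at most $16-2r$ parameters.

*Proof.* Let $G$ be a smooth point of this locus, with kernel $K$. Along a curve in the locus, differentiate the identity $\sigma\tau G=0$, where $\sigma,\tau$ vary in the kernel. This shows that every tangent vector is annihilated by $K\cdot K$. A basis of $K$ with distinct leading monomials shows that $\dim K\cdot K\ge2r-1$. Ternary quartics form a space of dimension $15$. ∎

In each case below we allow $F_3+\dots+F_0$ to be arbitrary. This part has $20$, $35$, $56$ parameters for $m=3,4,5$ respectively. We compare the totals with (4).

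**Case $s=3$.** Here $H=(1,m,m,1)$, so $k=2m+2$ and $m\le5$. The counts $20,35,56$ are at most the allowed values $22,37,56$.

**Case $s=4$.** Write $\Delta_0=(1,a,b,a,1)$. Then $k=2+2m+b$. By (5) and (7) we have $a,b\ge2$, so $m\le4$.

If $m=3$, then $b\le5$. Lemma 6 with $V=S_2$ and $r=6-b$ gives at most $4+2b$ parameters for $F_4$. The total is at most $24+2b\le22+3b$, as required.

If $m=4$, then $b\le3$. We use the Gordan–Noether theorem [GN]: a form in at most four variables with linearly independent first derivatives has nonzero Hessian determinant. Thus the Hessian of $F_4$ at a general point $p$ has rank $a$. Up to a constant, this Hessian is the form $(\sigma,\tau)\mapsto(\partial_p\sigma)(\partial_p\tau)F_4$, whose rank is at most $b$. So $a\le b$.

* If $b=2$, then $F_4$ is a quartic in two linear forms. Their span has $4$ parameters, and the total is at most $4+5+35=44\le45$.
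* If $b=3$, then $F_4$ is a quartic in three linear forms. Their span has $3$ parameters. By Lemma 6 the total is at most $3+10+35=48\le49$.

**Case $s=5$.** Write $\Delta_0=(1,a,b,b,a,1)$ and $\Delta_1=(0,e,f,e,0)$. Then $k=2+2m+2b+f$. Hence $b\le2$, and (5) gives $a=b$. If $b=1$, then (7) gives $e\ge1$, and (5) gives $f\ge1$. So $b+f\ge2$ in all cases.

Suppose $m=3$. Then $F_5$ has at most $3b$ parameters. For $b=1$ it is a fifth power. For $b=2$, choose a plane of linear forms, a quadratic operator on that plane up to scale, and a binary quintic in its kernel; each choice has two parameters.

Since $S_3F_5=J_2^\perp$, formula (6) says that $f$ is the rank of the form defined by $F_4$ on $J_2$. Its kernel has dimension $6-b-f\ge1$. By Lemma 6 the total is at most
$$3b+(4+2b+2f)+20\le22+6b+3f=3(k-1)+1.$$

Suppose $m\ge4$. Then $m=4$, $b=f=1$ and $k=13$, and (5) gives $e=1$. The form $F_5=x^5$ has $4$ parameters. By (6), a two-dimensional subspace of $J_1$ sends $F_4$ into $\mathbb Cx^3$. This subspace has $2$ parameters. In coordinates where it is $\langle\partial_z,\partial_w\rangle$,
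$$F_4=p(x,y)+x^3(\lambda z+\lambda'w),$$
which has $7$ parameters. The total is at most $4+2+7+35=48\le49$.

**Case $s=6$.** Symmetry gives
$$k=2+2m+2\Delta_0(2)+\Delta_0(3)+2\Delta_1(2)+\Delta_2(2).$$
If $\Delta_0\ne(1,\dots,1)$, then all its interior entries are at least $2$ by (5) and symmetry, and $k\ge14$. So $\Delta_0=(1,\dots,1)$.

By (7), $\Delta_1(4)\ge1$, and then $\Delta_1(2)\ge1$ by (5). This forces $k=13$, $m=3$, $\Delta_1(2)=1$ and $\Delta_2(2)=0$. Applying (5) to the partial sums gives
$$\Delta_1=(0,1,1,1,1,0),\qquad\Delta_2=0,\qquad\Delta_3(1)=1.$$

The form $F_6=x^6$ has $3$ parameters. Since $C(3)_1\ne0$, there is an operator $\sigma=\sigma_1+\sigma_2+\cdots$, with $\sigma_i\in S_i$ and $\sigma_1\ne0$, such that $\deg\sigma F\le2$. Thus
$$\sigma_1F_6=0,\qquad\sigma_1F_5+\sigma_2F_6=0,\qquad\sigma_1F_4+\sigma_2F_5+\sigma_3F_6=0.$$
The line spanned by $\sigma_1\in J_1$ has $1$ parameter. Choose coordinates with $\sigma_1=\partial_z$.

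The second equation gives $F_5=p(x,y)+\lambda x^4z$. These forms make up a vector space of dimension $7$. The condition $\Delta_1(2)\le1$ is closed by (6), and it fails for $F_5=x^2y^3$. So $F_5$ has at most $6$ parameters.

The second equation also determines $\sigma_2$ modulo $J_2$. The third then puts $\partial_zF_4$ in a prescribed coset of $J_2F_5+S_3F_6$, a space of dimension $2$ by (6). So $F_4$ has at most $5+2=7$ parameters. The total is at most
$$3+1+6+7+20=37=3\cdot12+1.$$

**Case $s=7$.** Condition (7) forces $H=(1,3,2,2,2,1,1,1)$. Symmetry and (5) give $\Delta_0=(1,\dots,1)$ and $\Delta_1=0$. Then $\Delta_2(4)=1$, and (5) gives $\Delta_2=(0,1,1,1,1,0)$.

Now $\Delta_0+\Delta_2$ already equals $H$ in degrees at least $2$. Hence $\Delta_3(1)=\Delta_3(3)=0$ and $\Delta_4(1)=\Delta_4(2)=0$. Since $\Delta_5=0$, we obtain $H(1)=2$. So this case does not occur.

This proves Proposition 4 and Theorem D. ∎

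## References

[BCLZ] P. Blagojević, F. Cohen, W. Lück, G. Ziegler, *On complex highly regular embeddings and the extended Vassiliev conjecture*, Int. Math. Res. Not. (2016); arXiv:1410.6052.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BJJM] J. Buczyński, T. Januszkiewicz, J. Jelisiejew, M. Michałek, *Constructions of $k$-regular maps using finite local schemes*, J. Eur. Math. Soc. 21 (2019); arXiv:1511.05707. Numbering follows the arXiv version.

[Bog] S. A. Bogatyi, *$k$-Regular maps into Euclidean spaces and the Borsuk–Boltyanskii problem*, Sb. Math. 193 (2002), 73–82.

[Bol] V. G. Boltyanskii, *Mappings of compacta into Euclidean spaces*, Izv. Akad. Nauk SSSR Ser. Mat. 23 (1959).

[Br] J. Briançon, *Description de $\mathrm{Hilb}^n\mathbb C\{x,y\}$*, Invent. Math. 41 (1977), 45–89.

[Ch] M. Chisholm, *$k$-regular mappings of $2^n$-dimensional Euclidean space*, Proc. Amer. Math. Soc. 74 (1979), 187–190.

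[CJN] G. Casnati, J. Jelisiejew, R. Notari, *Irreducibility of the Gorenstein loci of Hilbert schemes via ray families*, Algebra Number Theory 9 (2015), 1525–1570.

[GN] P. Gordan, M. Noether, *Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet*, Math. Ann. 10 (1876), 547–568.

[Ia] A. Iarrobino, *Associated graded algebra of a Gorenstein Artin algebra*, Mem. Amer. Math. Soc. 107 (1994), no. 514.

[JK] J. Jelisiejew, H. Keneshlou, *On construction of $k$-regular maps to Grassmannians via algebras of socle dimension two*, arXiv:2112.14106.
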